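\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Mp}{\textup{Mp}}
\newcommand{\Br}{\textup{Br}}
\newcommand{\Aut}{\textup{Aut}}

\title[The Weil representation and the cyclotomic character]{The Weil representation and square roots of the cyclotomic character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of the theorem of Trias on the character fields, realisation fields and Schur indices of the even and odd Weil representations over a finite or non-archimedean local field $F$ of characteristic not $2$. We show that the Weil representation descends to a number field $E$ exactly when the cyclotomic character of $E$, viewed with values in $F^\times$, is the square of a continuous character. The argument is the same in every residual characteristic. The only Weil operators whose formula it needs are those of the unipotent radical of the Siegel parabolic. \end{abstract}

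\maketitle

\tableofcontents

\section*{Introduction}

Dipendra Prasad asked in \cite[Remark 2]{prasad} whether the Weil representation has a model over a number field. The difficulty is that its construction starts from an additive character $\psi$, whose values generate an infinite extension of $\Q$ when the base field is $p$-adic. The answer is positive, and its most complete form is the main theorem of \cite{trias}. The purpose of this note is to prove that theorem in a simpler way.

Let $F$ be a field of characteristic not $2$, either finite with $q$ elements or non-archimedean local with $q$ elements in its residue field, and let $p$ be the prime dividing $q$. Let $\omega = \omega^+ \oplus \omega^-$ be the Weil representation of a metaplectic group over $F$, split into its even and odd parts. When $p=2$, let $A$ be the image of $\Z_2^\times \cap F^{\times 2}$ in $(\Z/8\Z)^\times$.

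\begin{theorem}[{\cite[Theorem 1 and Sections 7--8]{trias}}] \label{thm:table} The representations $\omega^+$, $\omega^-$ and $\omega$ have the same character field $R$, and $\omega^+$ can be realised over $R$. The table gives $R$, a field of least degree over which $\omega^-$ and $\omega$ can be realised, and the Schur index of $\omega^-$.
\begin{center} \renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|}
\hline
\multicolumn{2}{|c|}{} & $R$ & \textup{realisation field} & \textup{index} \\
\hline
 & $q$ \textup{a square} & $\Q$ & $\Q[\sqrt{-p}]$ & $2$ \\
$p \neq 2$ & $q$ \textup{not a square,} $p \equiv 1 \, [4]$ & $\Q[\sqrt{p}]$ & $\Q[\sqrt{p},\sqrt{-p}]$ & $2$ \\
 & $q$ \textup{not a square,} $p \equiv 3 \, [4]$ & $\Q[\sqrt{-p}]$ & $R$ & $1$ \\
\hline
 & $A = \{1,3,5,7\}$ & $\Q$ & $\Q[\sqrt{-2}]$ \textup{or} $\Q[\sqrt{-1}]$ & $2$ \\
 & $A = \{1,7\}$ & $\Q[\sqrt{2}]$ & $\Q[\zeta_8]$ & $2$ \\
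$p = 2$ & $A = \{1,3\}$ & $\Q[\sqrt{-2}]$ & $R$ & $1$ \\
 & $A = \{1,5\}$ & $\Q[\sqrt{-1}]$ & $R$ & $1$ \\
 & $A = \{1\}$ & $\Q[\zeta_8]$ & $R$ & $1$ \\
\hline
\end{tabular} \end{center}
\end{theorem}

We obtain all the rows at once, from a description of every field of realisation. Write $\Gamma_E = \textup{Gal}(\Qb/E)$ and let $\kappa : \Gamma_\Q \to F^\times$ be the cyclotomic character, defined by
\begin{equation} \label{eq:kappa}
\sigma(\psi(z)) = \psi(\kappa(\sigma) z) \quad \textup{for } z \in F.
\end{equation}
Let $D$ be the quaternion algebra over $\Q$ ramified exactly at $p$ and $\infty$. We consider $\omega$ in its Schr\"odinger model, which consists of functions on a Lagrangian $Y$.

\begin{theorem} \label{thm:criterion} Let $R$ be the fixed field of $\kappa^{-1}(F^{\times 2})$. It is the character field of $\omega^+$, $\omega^-$ and $\omega$, and $\omega^+$ can be realised over $R$. For a number field $E$, the following are equivalent:
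\begin{enumerate}[label=\textup{\alph*)}]
\item $\omega^-$ can be realised over $E$;
\item $\omega$ can be realised over $E$;
\item $E$ contains $R$ and splits $D$;
\item there is a continuous character $\chi : \Gamma_E \to F^\times$ with $\chi^2 = \kappa|_{\Gamma_E}$.
\end{enumerate}
For any such $\chi$, a model of $\omega$ over $E$ is
\begin{equation} \label{eq:model}
\{ f \in C_c^\infty(Y,\Qb) \ | \ \sigma(f(y)) = f(\chi(\sigma) y) \textup{ for all } \sigma \in \Gamma_E \textup{ and } y \in Y \}.
\end{equation}
\end{theorem}

For odd $p$, rationality was studied by Gross \cite[Section 13]{gross} over finite fields and by Cliff and McNeilly \cite{cm} over local fields. The idea of descending by means of the Galois action composed with a dilation of $Y$ is due to Cliff and McNeilly, and it is also the basis of \cite{trias}. They verify the necessary identities on Rao's integral formula, then remove a sign on the odd part by solving a norm equation. Trias verifies the identities on generators, in a model built from his non-normalised Weil factor \cite{trias_modular}. He then determines the endomorphism algebra of a restriction of scalars of $\omega^-$, where quaternion algebras appear, and treats $p=2$ separately, case by case.

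We keep their operators, up to scalars, and shorten the argument in two places. First, we check the identities on the Heisenberg group and on unipotent elements, where they are immediate. The usual argument for the uniqueness of the Weil representation then extends them to the whole group. No Fourier transform, Weil factor, Hilbert symbol or metaplectic cocycle enters. Secondly, we recognise the sign on the odd part as the obstruction to a square root of $\kappa$. This is a single Brauer class over $\Q$, and computing it takes a few lines for all $p$ together. It replaces the norm equation, the endomorphism algebra and the separate descents for $p=2$. Such obstructions for Galois characters are classical, see \cite[\S 6]{serre} and \cite{quer}. As in \cite{trias}, the arithmetic input is the local-global description of the Brauer group.

\subsection*{Content of the paper} Section \ref{sec:prelim} lists the classical properties of $\omega$ that we use. Section \ref{sec:symmetries} finds its semilinear automorphisms, and Section \ref{sec:roots} computes the obstruction. Section \ref{sec:descent} proves both theorems and ends with remarks on explicit and modular models. No result of \cite{cm} or \cite{trias} is used. We do not revisit the other topics of \cite{trias}, namely isotypic quotients over perfect fields and models over rings of integers.

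\section*{Notations}

We fix a non-trivial smooth character $\psi : F \to \C^\times$, and number fields are subfields of $\Qb \subseteq \C$. Let $U \subseteq F^\times$ be $\Z_p^\times$ if $F$ has characteristic $0$, and $\mathbb{F}_p^\times$ otherwise. Any $\sigma$ in $\Aut(\C)$ or $\Gamma_\Q$ raises the values of $\psi$ to a power $\kappa(\sigma) \in U$, which gives \eqref{eq:kappa}. The character $\kappa : \Gamma_\Q \to U$ is continuous, surjective and unramified outside $p$, and it sends complex conjugation to $-1$.

A representation $\pi$ on a $\Qb$-vector space $V$ is \textit{realised over} $E$ if there is a stable $E$-subspace $V_E$ with $V_E \otimes_E \Qb = V$. Suppose $\pi$ is a finite sum of irreducible admissible representations. Its \textit{character field} is generated by the traces of the $\Q$-valued elements of the Hecke algebra. By linear independence of characters \cite[\S 2]{bz}, it is the fixed field of the group of $\sigma \in \Gamma_\Q$ for which some $\sigma$-linear bijection of $V$ commutes with $\pi$. For irreducible $\pi$, the \textit{Schur index} is the least degree of a field of realisation over the character field.

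We use two general results.
\begin{itemize}
\item \textit{Galois descent} \cite[\S 11.1]{springer}. If $\Gamma_E$ acts semilinearly on a $\Qb$-vector space $V$ with open stabilisers, then $V^{\Gamma_E} \otimes_E \Qb = V$.
\item \textit{Brauer groups} \cite[Chapters VI and VIII]{nsw}. For a field $E$ of characteristic $0$, the map $H^2(E,\{\pm 1\}) \to H^2(E,\overline{E}{}^\times) = \Br(E)$ is injective. A Brauer class over a number field is determined by its local invariants, and their sum is zero. In particular, a quadratic field splits $D$ if neither $p$ nor $\infty$ is split in it.
\end{itemize}

\section{Preliminaries on the Weil representation} \label{sec:prelim}

\subsection{} Let $W = X \oplus Y$ be a non-zero symplectic space over $F$ with a complete polarisation. The Heisenberg group $H = W \times F$ acts on $S = C_c^\infty(Y,\C)$ by
\begin{equation} \label{eq:rho}
(\rho(x+y,z) f)(v) = \psi\big(z + \langle v,x \rangle + \tfrac{1}{2} \langle y,x \rangle\big) f(v+y),
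\end{equation}
where $x \in X$, $y,v \in Y$ and $z \in F$. The metaplectic group $\Mp(W)$ is a central extension of $\Sp(W)$ by $\{\pm 1\}$, split when $F$ is finite. It acts on $H$ through $\Sp(W)$, by $g(w,z) = (gw,z)$. Let $N \subseteq \Sp(W)$ be the subgroup fixing $X$ pointwise. Its elements are parametrised by the quadratic forms $Q$ on $Y$.

\subsection{} The Weil representation $\omega$ of $\Mp(W)$ on $S$ has the following standard properties. See \cite{mvw,rao,prasad} for local fields and \cite{gerardin} for finite fields.
\begin{enumerate}[label=(W\arabic*)]
\item We have $\omega(g) \rho(h) \omega(g)^{-1} = \rho(gh)$ for all $h \in H$, and this determines the linear operator $\omega(g)$ up to a scalar.
\item The kernel $\{\pm 1\}$ acts by the scalars $\pm 1$. The element of $N$ attached to $Q$ has a lift which acts by $(n_Q f)(y) = \psi(Q(y)) f(y)$.
\item The spaces $S^+$ and $S^-$ of even and odd functions carry non-isomorphic irreducible admissible subrepresentations $\omega^+$ and $\omega^-$.
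\end{enumerate}
For $\textup{SL}_2(\mathbb{F}_3)$, which has non-trivial characters, (W2) fixes the usual normalisation of $\omega$.

\section{Semilinear symmetries} \label{sec:symmetries}

\subsection{} For $\sigma \in \Aut(\C)$ and $t \in F^\times$, define a $\sigma$-linear bijection of $S$, preserving $S^\pm$, by
$$(r_{\sigma,t} f)(y) = \sigma\big(f(t^{-1}y)\big).$$

\begin{lem} \label{lem:commute} If $\kappa(\sigma) = t^2$, then $r = r_{\sigma,t}$ commutes with $\omega$. \end{lem}

\begin{proof} Since $\sigma(\psi(z)) = \psi(t^2 z)$, formula \eqref{eq:rho} and the equality $t^2 Q(t^{-1}y) = Q(y)$ give
$$r \rho(w,z) r^{-1} = \rho(tw,t^2z) \quad \textup{and} \quad r n_Q r^{-1} = n_Q.$$
The bijection $(w,z) \mapsto (tw,t^2z)$ of $H$ commutes with $\Sp(W)$. So the linear operator $r \omega(g) r^{-1}$ satisfies the same relation (W1) as $\omega(g)$, and
$$r \omega(g) r^{-1} = c(g) \omega(g)$$
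for a homomorphism $c : \Mp(W) \to \C^\times$. By (W2), the normal subgroup $\ker c$ contains the inverse image of $N$. Every symplectic transvection is conjugate to an element of $N$, and transvections generate $\Sp(W)$ \cite[Theorem 3.25]{artin}. Hence $c=1$. \end{proof}

Taking $t=1$ and letting $\sigma$ run over $\Aut(\C/\Qb)$, we see that $\omega$ preserves the functions with values in $\Qb$. From now on $S$ denotes $C_c^\infty(Y,\Qb)$, and likewise for $S^\pm$. Property (W3) still holds. So does Lemma \ref{lem:commute} for $\sigma \in \Gamma_\Q$, because $\sigma$ extends to $\C$.

\subsection{} There are essentially no other semilinear symmetries. The proof is the familiar comparison of the characters of $N$ which occur in $\omega$.

\begin{lem} \label{lem:converse} Let $V$ be $S^+$, $S^-$ or $S$, let $\sigma \in \Gamma_\Q$, and let $s$ be a $\sigma$-linear bijection of $V$ commuting with $\omega$. Then $\kappa(\sigma) = t^2$ for some $t \in F^\times$, and $s$ is a scalar multiple of $r_{\sigma,t}$ on each irreducible summand of $V$. \end{lem}

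\begin{proof} Fix $y_0 \neq 0$ in $Y$ and put $u = \kappa(\sigma)^{-1}$. The linear form $\mu(f) = \sigma^{-1}((sf)(y_0))$ on $V$ is non-zero. If $V = S^\pm$, extend it by zero on $S^\mp$. As $s$ commutes with $n_Q$, we have
$$\mu(n_Q f) = \psi(u Q(y_0)) \, \mu(f) \quad \textup{for all } f \in S \textup{ and all } Q.$$
Let $y$ be a point in the support of the distribution $\mu$. Given $Q$, choose $f$ with $\mu(f) \neq 0$, supported so close to $y$ that $n_Q f = \psi(Q(y)) f$. This gives $\psi(Q(y)) = \psi(uQ(y_0))$. Since we may scale $Q$, it follows that $Q(y) = uQ(y_0)$ for all $Q$. Taking $Q = \varphi^2$, where $\varphi$ is a linear form with $\varphi(y_0)=1$, we find $u = \varphi(y)^2$. So $\kappa(\sigma) = t^2$ with $t \in F^\times$.

By Lemma \ref{lem:commute}, the linear map $s \, r_{\sigma,t}^{-1}$ commutes with $\omega$. By (W3) and Schur's lemma, it is a scalar on each irreducible summand. \end{proof}

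\section{Square roots of the cyclotomic character} \label{sec:roots}

\subsection{} Let $\widetilde{U}$ be the group of square roots of elements of $U$ in an algebraic closure of $F$. Since $U/U^2$ is finite, $\widetilde{U}$ lies in a finite extension of $F$, and it is a profinite group. Squaring $\widetilde{U} \to U$ is surjective with kernel $\{\pm 1\}$, and it has a continuous set-theoretic section. We can therefore fix a continuous map $\sigma \mapsto t_\sigma$ from $\Gamma_\Q$ to $\widetilde{U}$ with $t_\sigma^2 = \kappa(\sigma)$. Then
$$a(\sigma,\tau) = t_\sigma t_\tau t_{\sigma\tau}^{-1} \in \{\pm 1\}$$
is a continuous $2$-cocycle. Let $\alpha \in H^2(\Q,\{\pm 1\}) \subseteq \Br(\Q)$ be its class.

Any other continuous choice of square roots differs from $t_\sigma$ by signs. Hence \textit{$\alpha$ vanishes on a closed subgroup of $\Gamma_\Q$ if and only if, on this subgroup, $\kappa$ is the square of a continuous $\widetilde{U}$-valued character.}

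\begin{lem} \label{lem:class} The class $\alpha$ is the class of $D$. \end{lem}

\begin{proof} On a decomposition group at a prime $\ell \neq p$, the character $\kappa$ factors through the unramified quotient $\widehat{\Z}$. Sending the Frobenius to a square root of $\kappa(\textup{Frob}_\ell)$ defines a continuous character with square $\kappa$, so $\alpha$ is trivial at $\ell$. At $\infty$ the decomposition group has order $2$ and $\kappa$ is non-trivial on it, so $\kappa$ is not a square and the invariant of $\alpha$ is $\frac{1}{2}$. The invariants add up to zero, so the one at $p$ is $\frac{1}{2}$ too. \end{proof}

\section{Descent} \label{sec:descent}

\subsection{} We first prove the general criterion.

\begin{proof}[Proof of Theorem \ref{thm:criterion}] By Lemmas \ref{lem:commute} and \ref{lem:converse}, each of $\omega^+$, $\omega^-$ and $\omega$ has a $\sigma$-linear automorphism exactly when $\kappa(\sigma) \in F^{\times 2}$. So their character field is $R$.

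For $\sigma \in \Gamma_R$ we have $t_\sigma \in F^\times$, and $r_\sigma = r_{\sigma,t_\sigma}$ commutes with $\omega$. A function $f \in S$ takes finitely many values and is invariant under dilations close to $1$, so $\sigma \mapsto r_\sigma f$ is locally constant. Since $t_\sigma t_\tau = a(\sigma,\tau) t_{\sigma\tau}$, we have
\begin{equation} \label{eq:sign}
r_\sigma r_\tau = r_{\sigma\tau} \ \textup{ on } S^+ \qquad \textup{and} \qquad r_\sigma r_\tau = a(\sigma,\tau) \, r_{\sigma\tau} \ \textup{ on } S^-.
\end{equation}
By Galois descent, the vectors of $S^+$ fixed by all the $r_\sigma$ form a model of $\omega^+$ over $R$.

c) $\Rightarrow$ d). By Lemma \ref{lem:class}, the class $\alpha$ vanishes on $\Gamma_E$, so $\kappa|_{\Gamma_E} = \chi^2$ for a continuous character $\chi : \Gamma_E \to \widetilde{U}$. Its values lie in $F^\times$ because $E$ contains $R$.

d) $\Rightarrow$ a) and b). The operators $r_{\sigma,\chi(\sigma)}$ define a semilinear action of $\Gamma_E$ on $S$ with open stabilisers, which preserves $S^-$ and commutes with $\omega$. Its fixed space is \eqref{eq:model}. By Galois descent, this is a model of $\omega$ over $E$, and its odd part is a model of $\omega^-$.

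a) or b) $\Rightarrow$ c). A model $V_E$ gives a semilinear action $s_\sigma = \textup{id} \otimes \sigma$ of $\Gamma_E$ on $V_E \otimes_E \Qb$, commuting with $\omega$. By Lemma \ref{lem:converse}, the field $E$ contains $R$, and $s_\sigma = \lambda_\sigma r_\sigma$ on $S^-$ for some $\lambda_\sigma \in \Qb{}^\times$. Evaluating on one non-zero vector shows that $\sigma \mapsto \lambda_\sigma$ is locally constant. By \eqref{eq:sign}, the relation $s_\sigma s_\tau = s_{\sigma\tau}$ reads
$$a(\sigma,\tau) = \lambda_{\sigma\tau} \, \lambda_\sigma^{-1} \, \sigma(\lambda_\tau)^{-1}.$$
Thus $\alpha$ vanishes in $\Br(E)$, and $E$ splits $D$ by Lemma \ref{lem:class}. \end{proof}

\subsection{} It remains to read off the table.

\begin{proof}[Proof of Theorem \ref{thm:table}] Let $p \neq 2$. Then $U^2$ has index $2$ in $U$ and corresponds to the quadratic subfield of $\Q[\zeta_p]$, which is $\Q[\sqrt{p}]$ if $p \equiv 1 \, [4]$ and $\Q[\sqrt{-p}]$ if $p \equiv 3 \, [4]$. By Hensel's lemma, $U \subseteq F^{\times 2}$ if and only if $\mathbb{F}_p^\times \subseteq \mathbb{F}_q^{\times 2}$, that is, if and only if $q$ is a square. So $R = \Q$ in that case, and $R$ is the quadratic subfield otherwise.

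Let $p=2$. Then $U^2 = 1+8\Z_2$, so $R$ is the fixed field of $A$ in $\Q[\zeta_8]$. The classes of $3$, $5$ and $7$ fix $\sqrt{-2}$, $\sqrt{-1}$ and $\sqrt{2}$ respectively, which gives the listed fields $R$.

The field $\Q[\sqrt{-p}]$ is imaginary and ramified at $p$, so it splits $D$. The same holds for $\Q[\sqrt{-1}]$ when $p=2$. Every realisation field in the table contains $R$ and one of these fields, so $\omega^-$ and $\omega$ are realised over it by Theorem \ref{thm:criterion}. In the rows of index $1$ this field is $R$. In the other rows it is quadratic over $R$, while $R$ is real and therefore does not split $D$. \end{proof}

\subsection{} We end with two complements, which the proofs above do not need.

\begin{rem}[Explicit models] The model of $\omega^+$ over $R$ consists of the even $f$ such that $\sigma(f(y)) = f(ty)$ whenever $\kappa(\sigma) = t^2$ with $t \in F^\times$. In the following cases the character $\chi$ in \eqref{eq:model} is explicit as well, and Lemma \ref{lem:class} is not required.
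\begin{itemize}
\item Let $p \neq 2$ and let $E$ be the largest subfield of $\Q[\zeta_p]$ of $2$-power degree. The group $\kappa(\Gamma_E)$ has odd pro-order, and we take for $\chi(\sigma)$ the unique square root of $\kappa(\sigma)$ in it. If $p \equiv 3 \, [4]$, then $E = \Q[\sqrt{-p}]$.
\item Let $p=2$ and let $E \supseteq R$ be $\Q[\sqrt{-2}]$, $\Q[\sqrt{-1}]$ or $\Q[\zeta_8]$. Then $\kappa(\Gamma_E) = u^{\Z_2}$ with $u = 3$, $5$ or $9$ respectively. Write $u = v^2$ with $v \in F$, necessarily a principal unit, and set $\chi(\sigma) = v^k$ when $\kappa(\sigma) = u^k$.
\end{itemize}
In particular, Lemma \ref{lem:commute} and Galois descent are enough to answer Prasad's question. \end{rem}

\begin{rem}[Modular coefficients] For a prime $\ell \neq p$, the Weil representation over $\overline{\mathbb{F}}_\ell$ constructed in \cite{trias_modular} satisfies (W1) and (W2). Nothing else is used in Lemma \ref{lem:commute}, or in the first assertion of Lemma \ref{lem:converse} for $V=S$. The absolute Galois group of $\mathbb{F}_{\ell^k}$ is $\widehat{\Z}$, and $\kappa$ sends its Frobenius to $\ell^k$. So $\chi$ exists as soon as $\ell^k \in F^{\times 2}$. It follows that the modular Weil representation can be realised over $\mathbb{F}_{\ell^k}$ if and only if $\ell^k$ is a square in $F$. For odd $\ell$, the same holds for its even and odd parts. \end{rem}

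\end{document}
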